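\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,amscd}

\newcommand{\gfr}{\mathfrak{g}}
\newcommand{\hfr}{\mathfrak{h}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\lra}{\longrightarrow}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}

\begin{document}

\title[The $E_8$-theta divisor and lattice theta series]{The $E_8$-theta divisor and strange duality at level one via lattice theta series}
\author{Claude}
\date{Autonomous unpublished manuscript}

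\begin{abstract}
Boysal and Pauly proved that the level one theta function on the moduli stack of $E_8$-bundles over a curve has non-zero pull-back to each maximal conformal subgroup of Dynkin index one, and that in maximal rank this pull-back spans the space of invariant sections. We give a short proof which takes place on one fixed curve. We restrict to torus bundles, where the $E_8$-theta function becomes the theta series of the $E_8$ lattice, and read off both assertions from that series. The strange dualities for $(\SL(5),\SL(5))$, $(\SL(3),E_6)$, $(\SL(2),E_7)$ and $(\Spin(8),\Spin(8))$ follow from the same computation.
\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth connected complex projective curve $X$ of genus $g$. For a simple, simply connected group $G$, write $\cM_X(G)$ for the stack of $G$-bundles on $X$ and $\cL_G$ for the ample generator of its Picard group. For a product of such groups, $\cL_G$ is the exterior product of these generators. We put
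$$ V_G = H^0(\cM_X(G),\cL_G). $$
The space $V_{E_8}$ is a line \cite{So}, and so defines a divisor $\Delta$ on $\cM_X(E_8)$.

\bigskip

Boysal and Pauly \cite{BP} considered the six homomorphisms $\phi : P \to E_8$ attached to the maximal conformal subalgebras of $\mathfrak{e}_8$ of Dynkin (multi-)index one. Here are the groups $P$ and the kernels $N$ of $\phi$.
\begin{equation} \label{listP}
\begin{array}{|c||c|c|c|c|c|c|}
\hline
P & \Spin(16) & \SL(9) & \SL(5)^2 & \SL(3)\times E_6 & \SL(2)\times E_7 & G_2\times F_4 \\
\hline
N & \ZZ/2\ZZ & \ZZ/3\ZZ & \ZZ/5\ZZ & \ZZ/3\ZZ & \ZZ/2\ZZ & 1 \\
\hline
\end{array}
\end{equation}
The induced morphism $\tilde\phi : \cM_X(P) \to \cM_X(E_8)$ satisfies $\tilde\phi^*\cL_{E_8} = \cL_P$. It is unchanged by twisting with an element of the finite group $\cM_X(N) = H^1(X,N)$, which gives $\cL_P$ a \emph{canonical} $\cM_X(N)$-linearization. Our purpose is to give a simpler proof of their main theorem.

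\begin{thm}[Boysal--Pauly] \label{thm1}
Let $P$ be a group of Table \eqref{listP} and let $\phi_P : V_{E_8} \to V_P$ be the pull-back by $\tilde\phi$.
\begin{itemize}
\item[(i)] We have $\phi_P \neq 0$.
\item[(ii)] If $P \neq G_2 \times F_4$, the image of $\phi_P$ is the space of $\cM_X(N)$-invariant sections for the canonical linearization.
\end{itemize}
\end{thm}

In \cite{BP}, part (i) is proved by induction on the genus. One uses Belkale's theorem \cite{B} that $\phi_P$ is projectively flat for the WZW connections, degenerates to a nodal curve, and works out how sewing and factorization interact with the branching rules of a conformal embedding. Part (ii) uses the Verlinde formula for $P$ and Faltings' description \cite{F1} of the Mumford group of $\cL_P$. Mukhopadhyay \cite{Mu} later obtained the full strange duality for $(G_2,F_4)$, again by flatness and degeneration. These are the only proofs known to us.

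\bigskip

The argument below needs none of these tools. Let $J$ be the Jacobian of $X$ and $Q$ the coroot lattice of $G$. Torus bundles give a morphism $J \otimes Q \to \cM_X(G)$. When $G$ is simply laced, a non-zero element of $V_G$ has non-zero Taylor series at the origin of $J \otimes Q$; this is a quick consequence of the Frenkel--Kac description of the basic representation. For $G=E_8$ it follows that $\Delta$ cuts out the divisor of the theta series of the $E_8$ lattice. If $P$ has rank $8$, the abelian varieties of $P$ and $E_8$ are isogenous, and Theorem \ref{thm1} follows. For $G_2 \times F_4$ we only have to add that second order theta constants do not all vanish.

\bigskip

Splitting the same theta series along two orthogonal sublattices gives the second theorem of \cite{BP}.

\begin{thm}[Boysal--Pauly] \label{thm2}
Let $(A,B)$ be $(\SL(5),\SL(5))$, $(\SL(3),E_6)$ or $(\SL(2),E_7)$. For every $\cM_X(N)$-linearization of $\cL_{A\times B}$, the invariant subspace of $V_{A \times B} = V_A \otimes V_B$ is a line, and a generator of this line defines an isomorphism $V_A^* \to V_B$.
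\end{thm}

Comparing level one generalized theta functions with abelian ones is an old idea: see Beauville, Narasimhan and Ramanan \cite{BNR} for $\SL(n)$ and Faltings \cite{F1} for simply laced groups. Zhu \cite{Z} interprets the Frenkel--Kac theorem as a statement about restricting sections from the affine Grassmannian of $G$ to that of its maximal torus. Section 3 is a global form of that observation and is close to \cite{F1}. We claim no priority for its two propositions, but we prove them in full. The lattice gluing in Lemma \ref{glue} and the device of Lefschetz used in section 4.1 are classical. Our contribution is the deduction of the two theorems from these ingredients, including the case of $G_2 \times F_4$, which is neither simply laced nor of maximal rank.

\section{Notation and preliminaries}

\subsection{Moduli stacks and the basic representation}

On each simple Lie algebra we normalize the invariant form so that long roots have norm $2$. We fix a point $p \in X$ and a local coordinate $\xi$ at $p$. Besides textbook facts on abelian varieties \cite{BL} and root lattices \cite{CS}, we use the following four results.

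\medskip

(a) \emph{Pull-back} (\cite{KNR}, \cite{LS}, \cite{So}). If $G'$ is simple and $G \to G'$ has Dynkin index $d$ on each simple factor of $G$, then $\cL_{G'}$ pulls back to $\cL_G^d$. The line bundle $\cL_{\SL(n)}$ is the inverse of the determinant of cohomology.

\medskip

(b) \emph{Sections as linear forms} (\cite{F2}, \cite{KNR}, \cite{LS}, \cite{So}). Let $G$ be simple with Lie algebra $\gfr$, and let $\cH$ be the basic representation of the affine algebra $\hat\gfr$, with highest weight vector $v$. It integrates to a projective representation of the loop group, and $\gamma \mapsto \gamma v$ maps the affine Grassmannian $\Gr_G = G(\CC((\xi)))/G(\CC[[\xi]])$ to the space of lines in $\cH$. Gluing trivial bundles around $p$ defines a morphism $u : \Gr_G \to \cM_X(G)$. Then $u^*\cL_G = \cO(1)$, and $u^*$ identifies $V_G$ with the space of linear forms on $\cH$ annihilated by $\gfr \otimes \cO(X \setminus p)$.

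\medskip

(c) \emph{The Frenkel--Kac--Segal construction} (\cite{FK}, \cite{Se}; see \cite{K} section 14.8). Let $\gfr$ be simply laced, with Cartan subalgebra $\hfr$. Then the subspace of $\cH$ of weight zero for $\hfr$ is spanned by the vectors
$$ x_1 \cdots x_n v, \qquad n \geq 0, \quad x_i \in \hfr \otimes \xi^{-1}\CC[\xi^{-1}]. $$
This subspace is the summand $\alpha = 0$ in the realization $\cH = \bigoplus_\alpha \mathrm{Sym}(\hfr \otimes \xi^{-1}\CC[\xi^{-1}]) \otimes e^\alpha$, where $\alpha$ runs over the root lattice.

\medskip

(d) \emph{Existence of $\Delta$} (\cite{So}). The space $V_{E_8}$ is non-zero.

\medskip

Fact (d), which \cite{So} derives from the factorization rules, is the premise of Theorem \ref{thm1}, here as in \cite{BP}. We use no other information on the dimensions of the spaces $V_G$.

\subsection{Theta series of lattices}

Write $J = \CC^g/(\ZZ^g + \tau\ZZ^g)$ with $\tau$ a period matrix of $X$. Let $L$ be a positive definite integral lattice, with dual $L^*$, and put $L_\CC = L \otimes \CC$. We have the abelian variety
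$$ J_L := J \otimes_\ZZ L = L_\CC^g/(L^g + \tau L^g). $$
Extend the form of $L$ bilinearly to $L_\CC^g$ by $(z,w) = \sum_k (z_k,w_k)$. Let $\Theta_L$ be the ample line bundle on $J_L$ whose sections are the holomorphic functions on $L_\CC^g$ satisfying
\begin{equation} \label{automorphy}
f(z + a + \tau b) = e^{-\pi i (b,\tau b) - 2\pi i (b,z)} f(z), \qquad a,b \in L^g.
\end{equation}
Expanding in Fourier series, one sees that the functions
$$ \theta_{L,\mu}(z) = \sum_{\lambda \in \mu + L^g} e^{\pi i (\lambda,\tau\lambda) + 2\pi i (\lambda,z)}, \qquad \mu \in (L^*/L)^g, $$
form a basis of $H^0(J_L,\Theta_L)$. We abbreviate $\theta_{L,0}$ to $\theta_L$. An isometric inclusion $L \subset L'$ induces a homomorphism $J_L \to J_{L'}$, under which $\Theta_{L'}$ pulls back to $\Theta_L$. On sections, this is the restriction of functions to $L_\CC^g$.

\bigskip

From now on $\Lambda$ denotes the $E_8$ lattice. It is unimodular, so $\Theta_\Lambda$ is a principal polarization and $\theta_\Lambda$ spans its sections.

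\begin{lem} \label{glue}
Let $L \subset \Lambda$ be a primitive sublattice and $M = L^\perp$. There is an isomorphism $L^*/L \cong M^*/M$, written $\mu \mapsto \mu'$, such that
\begin{equation} \label{splitting}
\theta_\Lambda(z+w) = \sum_{\mu \in (L^*/L)^g} \theta_{L,\mu}(z)\, \theta_{M,\mu'}(w), \qquad z \in L_\CC^g, \ w \in M_\CC^g.
\end{equation}
Moreover, every sublattice of $\Lambda$ isometric to $A_1$, $A_2$, $A_4$, $E_6$, $E_7$, $D_4$ or $A_2 \oplus D_4$ is primitive.
\end{lem}

\begin{proof}
Since $\Lambda$ is unimodular and $L$, $M$ are primitive, the orthogonal projections $\Lambda \to L^*$ and $\Lambda \to M^*$ are onto. They induce isomorphisms $L^*/L \cong \Lambda/(L \oplus M) \cong M^*/M$. Grouping the terms of $\theta_\Lambda$ by cosets of $(L \oplus M)^g$ gives \eqref{splitting}.

If a sublattice $L$ is not primitive, then $L^* \setminus L$ contains a vector of $\Lambda$, whose norm is an even integer. This is impossible for the first five lattices, since their discriminants are squarefree. For the last two, the norms in $L^* \setminus L$ are congruent to $1$, $2/3$ or $5/3$ modulo $2$.
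\end{proof}

\section{Restriction to torus bundles}

Let $G$ be semi-simple and simply connected, and let $S$ be a maximal torus. Its cocharacter lattice is the coroot lattice $Q$. The abelian variety $J_Q$ is the fine moduli space of $S$-bundles of degree zero trivialized at $p$. Extension of the structure group gives a morphism and a restriction map
$$ j_G : J_Q \lra \cM_X(G), \qquad \rho_G : V_G \lra H^0(J_Q, j_G^*\cL_G). $$

\subsection{The case $G$ simply laced}

\begin{prop} \label{injective}
If $G$ is simply laced, then $\rho_G$ is injective.
\end{prop}

\begin{proof}
Since $\rho_{A \times B} = \rho_A \otimes \rho_B$, we may assume that $G$ is simple. Let $s \in \ker \rho_G$, and let $\psi$ be the linear form on $\cH$ attached to $s$ by (b). It is annihilated by the constants $\hfr = \mathrm{Lie}(S)$, so it vanishes on every vector of non-zero weight. By (c) it remains to prove that $\psi(x_1 \cdots x_n v) = 0$ for $x_i \in \hfr \otimes \xi^{-1}\CC[\xi^{-1}]$.

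Consider the local ring $R = \CC[\epsilon_1,\dots,\epsilon_n]/(\epsilon_1^2,\dots,\epsilon_n^2)$ and the loop
$$ \gamma = \exp(\epsilon_1 x_1) \cdots \exp(\epsilon_n x_n) \in S(R((\xi))). $$
Gluing by $\gamma$ gives an $S$-bundle on $X \times \Spec R$. It is trivial over the closed point of $\Spec R$, so it has degree zero. Hence the morphism $u(\gamma) : \Spec R \to \cM_X(G)$ factors through $j_G$, and $s$ pulls back to zero on $\Spec R$. By (b) this means that
$$ \psi\bigl( (1+\epsilon_1 x_1) \cdots (1+\epsilon_n x_n) v \bigr) = 0 \quad \text{in } R. $$
The coefficient of $\epsilon_1 \cdots \epsilon_n$ is $\psi(x_1 \cdots x_n v)$. Thus $\psi = 0$ and $s=0$.
\end{proof}

\subsection{The case $G = E_8$}

We fix a maximal torus $T \subset E_8$ and identify its cocharacter lattice with $\Lambda$.

\begin{prop} \label{E8theta}
We have $j_{E_8}^* \cL_{E_8} \cong \Theta_\Lambda$, and $V_{E_8}$ is spanned by a section $s_\Delta$ with $\rho_{E_8}(s_\Delta) = \theta_\Lambda$.
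\end{prop}

\begin{proof}
Let $\cP$ be the Poincar\'e bundle on $X \times J$, trivial along $p$, and let $\cD \in \Pic(J)$ be the inverse of its determinant of cohomology. By Riemann's theorem, $c_1(\cD) = c_1(\Theta_\ZZ)$. Each root $\alpha$ defines a homomorphism $\alpha : J_\Lambda \to J$, and the adjoint bundle of the family $j_{E_8}$ is $\cO^{\oplus 8} \oplus \bigoplus_\alpha (\mathrm{id} \times \alpha)^*\cP$. The adjoint representation has Dynkin index $60$, that is, $\sum_\alpha \alpha(x)\alpha(y) = 60\,(x,y)$. From (a) and \eqref{automorphy} we obtain respectively
$$ j_{E_8}^*\cL_{E_8}^{60} \cong \bigotimes_\alpha \alpha^*\cD \qquad \text{and} \qquad \Theta_\Lambda^{60} \cong \bigotimes_\alpha \alpha^*\Theta_\ZZ. $$
As $H^2(J_\Lambda,\ZZ)$ is torsion-free, $\eta := j_{E_8}^*\cL_{E_8} \otimes \Theta_\Lambda^{-1}$ lies in $\Pic^0(J_\Lambda)$.

Let $c$ be a Coxeter element of the Weyl group. Acting on $J_\Lambda$, it preserves $\Theta_\Lambda$ because it is an isometry of $\Lambda$. It preserves $j_{E_8}^*\cL_{E_8}$ because it is induced by an inner automorphism of $E_8$. Hence $(1-c)^*\eta \cong \eta \otimes c^*\eta^{-1}$ is trivial. The characteristic polynomial of $c$ on $\Lambda$ is the cyclotomic polynomial $\Phi_{30}$, so $\det(1-c) = \Phi_{30}(1) = 1$. Therefore $1-c$ is an automorphism of $J_\Lambda$, and $\eta$ is trivial.

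By (d) and Proposition \ref{injective}, $\rho_{E_8}$ is now an injection of a non-zero space into the line $\CC\theta_\Lambda$. This gives the second assertion.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

\subsection{Proof of part (i)}

Choose the maximal tori $S \subset P$ and $T \subset E_8$ so that $\phi(S) \subset T$. Since the Dynkin index is one, $\phi$ embeds the coroot lattice $Q$ of $P$ isometrically in $\Lambda$. We get a commutative square
$$
\begin{CD}
J_Q @>{q}>> J_\Lambda \\
@V{j_P}VV @VV{j_{E_8}}V \\
\cM_X(P) @>{\tilde\phi}>> \cM_X(E_8).
\end{CD}
$$
By Proposition \ref{E8theta}, it identifies $j_P^*\cL_P$ with $q^*\Theta_\Lambda = \Theta_Q$ and gives
\begin{equation} \label{key}
\rho_P(\phi_P(s_\Delta)) = q^*\theta_\Lambda.
\end{equation}
So it suffices to show that $\theta_\Lambda$ does not vanish identically on $Q_\CC^g$. If $P$ has rank $8$, then $Q_\CC = \Lambda_\CC$ and we are done.

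\bigskip

Let $P = G_2 \times F_4$. The normalized form identifies a coroot lattice with the lattice spanned by the long roots, so $Q \cong A_2 \oplus D_4$. Apply Lemma \ref{glue} with $L = Q$ and $w=0$:
$$ q^*\theta_\Lambda = \sum_{\mu} \theta_{M,\mu'}(0)\, \theta_{Q,\mu}. $$
The $\theta_{Q,\mu}$ are linearly independent, and the $\theta_{M,\mu'}$ span $H^0(J_M,\Theta_M)$. Hence we need only find one section of $\Theta_M$ which is non-zero at the origin.

The lattice $M$ has rank $2$, and the cokernel of its Gram matrix is
$$ M^*/M \cong Q^*/Q \cong \ZZ/3\ZZ \times (\ZZ/2\ZZ)^2. $$
So this $2 \times 2$ matrix is zero modulo $2$, and halving the form of $M$ yields an integral lattice $M_0$. The function $\theta_{M_0}$ is even and not identically zero. Choose $y$ with $\theta_{M_0}(y) \neq 0$. By \eqref{automorphy},
$$ w \longmapsto \theta_{M_0}(w+y)\,\theta_{M_0}(w-y) $$
is a section of $\Theta_M$, and its value at the origin is $\theta_{M_0}(y)^2 \neq 0$. \qed

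\subsection{Invariant sections}

Suppose that $P$ has rank $8$. Then $P$ is simply laced and $T = S/N$. The map $H^0(X,S) = S \to H^0(X,T) = T$ is onto, so the cohomology sequence of $1 \to N \to S \to T \to 1$ gives
$$ \cM_X(N) = \ker\bigl(\Pic(X) \otimes Q \to \Pic(X) \otimes \Lambda\bigr) = \ker q =: K. $$
The isogeny $q$ is a Galois covering with group $K$. Thus $q_*\cO = \bigoplus_\chi \eta_\chi$, where $\chi$ runs over the characters of $K$ and $\eta_\chi \in \Pic^0(J_\Lambda)$. The eigenspace decomposition for the natural action of $K$ on sections of $\Theta_Q = q^*\Theta_\Lambda$ is therefore
$$ H^0(J_Q,\Theta_Q) = \bigoplus_\chi \ell_\chi, \qquad \ell_\chi = H^0(J_\Lambda, \Theta_\Lambda \otimes \eta_\chi). $$
As $\Theta_\Lambda$ is ample, $\Theta_\Lambda \otimes \eta_\chi$ is a translate of $\Theta_\Lambda$. Hence \emph{each $\ell_\chi$ is a line, spanned by a section whose divisor on $J_Q$ is a translate of that of $q^*\theta_\Lambda$.}

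\begin{lem} \label{invariants}
For any $\cM_X(N)$-linearization of $\cL_P$, the space of invariant sections in $V_P$ equals $\rho_P^{-1}(\ell_\chi)$ for some $\chi$. In particular, its dimension is at most one.
\end{lem}

\begin{proof}
The morphism $j_P$ intertwines the translation $t_\zeta$ by $\zeta \in K$ with the twist by $\zeta$. So the linearization pulls back to isomorphisms $t_\zeta^*\Theta_Q \cong \Theta_Q$. Each of these is a constant multiple of the natural one, since $J_Q$ is projective and connected. Thus there are constants $\chi(\zeta) \in \CC^*$ with
$$ \zeta \cdot \rho_P(s) = \chi(\zeta)\, \rho_P(\zeta \cdot s) \qquad \text{for all } s \in V_P. $$
Since $\rho_P \neq 0$ by \eqref{key}, the function $\chi$ is a character. Since $\rho_P$ is injective by Proposition \ref{injective}, $s$ is invariant if and only if $\rho_P(s) \in \ell_\chi$.
\end{proof}

\subsection{Proof of part (ii)}

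By the definition of the canonical linearization, $\phi_P(s_\Delta)$ is invariant. It is non-zero by part (i), so it spans the invariant subspace by Lemma \ref{invariants}. \qed

\section{Proof of Theorem \ref{thm2}}

Let $P = A \times B$, and let $L, M \subset \Lambda$ be the coroot lattices of $A$ and $B$. They are orthogonal, of complementary ranks, and primitive by Lemma \ref{glue}. So $M = L^\perp$. Put $W_A = H^0(J_L,\Theta_L)$ and $W_B = H^0(J_M,\Theta_M)$. Restricting the isomorphism $j_P^*\cL_P \cong \Theta_L \boxtimes \Theta_M$ to the two factors, we may use $\rho_A$ and $\rho_B$ to view $V_A \subset W_A$ and $V_B \subset W_B$.

Formula \eqref{splitting} pairs a basis of $W_A$ with a basis of $W_B$, so the tensor $q^*\theta_\Lambda \in W_A \otimes W_B$ is non-degenerate. By \eqref{key} it lies in $V_A \otimes V_B$. This forces
\begin{equation} \label{equality}
V_A = W_A \qquad \text{and} \qquad V_B = W_B.
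\end{equation}

Now take any linearization. By Lemma \ref{invariants} and \eqref{equality}, its invariant sections form one of the lines $\ell_\chi$. By section 4.2, a generator $\sigma$ of this line has the same divisor as $t_{(x,y)}^* q^*\theta_\Lambda$ for some $(x,y) \in J_L \times J_M$. In particular $t_x^*\Theta_L \cong \Theta_L$ and $t_y^*\Theta_M \cong \Theta_M$, so $t_x^*$ and $t_y^*$ give automorphisms of $W_A$ and $W_B$, defined up to scalars. Their tensor product sends $q^*\theta_\Lambda$ to a non-zero multiple of $\sigma$. Hence $\sigma$ is non-degenerate. \qed

\section{Further remarks}

\subsection{Dimensions}

The equalities \eqref{equality} show that $V_A$ and $V_B$ have dimension $|N|^g$. Thus the level one Verlinde numbers of $\SL(2)$, $\SL(3)$, $\SL(5)$, $E_6$ and $E_7$ come out of the proof as consequences of the existence of $\Delta$.

\subsection{Other subgroups of $E_8$}

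\subsubsection{Maximal rank}
Let $P$ be any simply connected semi-simple group of rank $8$ mapping to $E_8$ with finite kernel. Its roots are roots of $E_8$, so it is simply laced and of Dynkin (multi-)index one. Section 4 applies unchanged, and Theorem \ref{thm1} holds for $P$. Section 5 applies whenever $P = A \times B$ and the coroot lattices of $A$ and $B$ are primitive in $\Lambda$. By Lemma \ref{glue} this includes the pair $(\Spin(8),\Spin(8))$ of \cite{BP} section 7.2.1.

\subsubsection{$(G_2,F_4)$}
Theorem \ref{thm1} says that the map $V_{G_2}^* \to V_{F_4}$ defined by $\Delta$ is non-zero. We do not reprove the later result of \cite{Mu} that it is bijective: the argument of section 5 uses Proposition \ref{injective} for both factors, and these two groups are not simply laced.

\end{document}
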